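# Explicit $p$-Groups with Small Abelian Subgroups: Optimal Rank Dispersers over Every Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every group of order $p^n$ has an abelian subgroup of order $p^{\Omega(\sqrt n)}$. In 1978, Ol'shanskii used a counting argument to show that the order of this exponent cannot be improved. We give explicit groups with the same behavior. For every prime $p$ and every $n$, we construct, in deterministic time $\mathrm{poly}(n,\log p)$, a group of order $p^n$ whose abelian subgroups all have order at most $p^{(8+o(1))\sqrt n}$.

The groups come from $O(n/r+\log^2 n)$ explicit alternating forms on $\mathbb F_q^n$ that do not vanish simultaneously on any pair of $r$-dimensional subspaces. For $r\le n/\log^2 n$, this number of forms is optimal up to an absolute constant over every finite field, including $\mathbb F_2$. The main step is a reduction from large fields to small ones that loses only a constant factor. In characteristic zero, we also give explicit integer forms that attain the generic bound of Buhler, Gupta, and Harris exactly.

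## 1 Introduction

How far from commutative can a finite group be? A classical measure is the order of its largest abelian subgroup. For groups of prime power order, an argument going back to Burnside [Bur13] shows that a group of order $p^n$ has an abelian subgroup of order $p^a$ with $a(a+1)/2\ge n$. Familiar $p$-groups, such as extraspecial groups and groups of unitriangular matrices, have far larger ones. For odd $p$, Alperin [Alp65] constructed groups in which the largest such $a$ is about $n/3$.

Ol'shanskii [Ols78] determined the correct order of growth. For every $p$ and $n$, he proved that some group of order $p^n$ has no abelian subgroup of order greater than $p^{\sqrt{8n}}$. His proof is an application of the probabilistic method, and this approach continues to supply extremal $p$-groups [HPPS23, ES25]. It does not identify a single group with the property, and checking a candidate directly means examining exponentially many subgroups. We therefore ask the following.

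> *Can one write down groups of order $p^n$ whose abelian subgroups all have order $p^{O(\sqrt n)}$?*

To our knowledge, no such family was known. We construct one for every prime.

**Alternating Forms.** Ol'shanskii's groups have nilpotency class two, and their commutator maps are given by tuples of alternating bilinear forms $B_1,\dots,B_k$. A subspace $U$ is *isotropic* if every $B_i$ vanishes on $U\times U$. Isotropic subspaces are a linear-algebraic counterpart of independent sets [BCGQS21, Qia23], and they control the abelian subgroups of the associated group.

Buhler, Gupta, and Harris [BGH87] determined the extremal behavior over algebraically closed fields of characteristic other than two. For $k\ge2$, any $k$ alternating forms on an $n$-dimensional space have an isotropic subspace of dimension
$$\left\lfloor \frac{2n+k}{k+2}\right\rfloor, \tag{1}$$
and generic forms have none larger. Our question asks for explicit forms with isotropic dimension $O(n/k)$ when $k\approx\sqrt n$.

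**Subspace Designs and Field Size.** Many explicit objects in linear-algebraic pseudorandomness rest on the folded Wronskian. Examples are the subspace designs of Guruswami and Kopparty [GK16], the rank condensers of Forbes and Guruswami [FG15], and the dimension expanders of Guruswami, Resch, and Xing [GRX21]. This tool requires a field element of large multiplicative order.

Over a fixed field, the designs of Guruswami, Xing, and Yuan [GXY18] lose a logarithmic factor. More recently, Goyal, Guruswami, and Hsieh [GGH26] gave constant-alphabet designs for subspaces of constant dimension, and Cohen, Doron, and Goldgraber [CDG26] gave seeded rank condensers over all fixed fields. In our setting the field may be $\mathbb F_2$, the subspaces have dimension about $\sqrt n$, and only a constant factor may be lost.

### 1.1 Our Results

**Groups.** We call a group explicit if the bilinear map defining its multiplication can be computed in deterministic time $\mathrm{poly}(n,\log p)$.

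**Theorem 1.1** (Informal, see Corollary 7.2). *For every prime $p$ and every $n$, there is an explicit group of order $p^n$ in which every abelian subgroup has order at most $p^{8\sqrt n+O(\log^2 n)}$.*

Table 1 compares the bounds.

| Source | Primes | Exponent $a$ | Explicit |
|---|---|---|---|
| [Bur13] | all | at least $\sqrt{2n}-1$ in every group | n/a |
| [Alp65] | odd | $n/3+O(1)$ | yes |
| [Ols78] | all | $\sqrt{8n}$ | no |
| This work | all | $8\sqrt n+O(\log^2n)$ | yes |
| This work | $p>8n$ | $4\sqrt n$ | yes |
| This work | all but finitely many, for each $n$ | $\sqrt{8n}$ | yes |

*Table 1: Bounds on the order $p^a$ of the largest abelian subgroup in a group of order $p^n$.*

**Rank Dispersers.** The forms behind Theorem 1.1 satisfy a stronger, two-sided condition.

**Theorem 1.2** (Informal, see Theorem 5.4). *Over every finite field $\mathbb F_q$, and for $4\le r\le n$, there are $O(n/r+\log^2 n)$ explicit alternating forms on $\mathbb F_q^n$ such that, for any subspaces $U,W$ of dimension $r$, some form is nonzero on $U\times W$.*

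**Remark 1.3** (Optimality). More than $n/r-1$ forms are necessary, even if one only considers $U=W$ (Observation 3.2). Theorem 1.2 is therefore optimal up to an absolute constant whenever $r\le n/\log^2n$.

**Characteristic Zero.** Here we lose nothing relative to generic forms.

**Theorem 1.4** (Informal, see Theorem 6.1). *For all $n$ and $k$, there are $k$ explicit alternating $n\times n$ integer matrices whose isotropic subspaces, over any field of characteristic zero, have dimension at most the quantity in (1).*

**Remark 1.5** (Leading constant). For a fixed prime, Theorem 1.1 attains the optimal order of the exponent, but its constant is $8$ where Ol'shanskii's is $\sqrt8$. We reach $\sqrt8$ only for primes outside a finite set that depends on $n$. Reaching it explicitly for fixed $p$ remains open.

### 1.2 Organization

Section 2 outlines the proofs, and Section 3 contains the definitions and the Wronskian bound. Section 4 treats large fields, and Section 5 proves Theorem 1.2. Section 6 proves Theorem 1.4 and does not depend on Sections 4 and 5. Section 7 derives Theorem 1.1 and other consequences.

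## 2 Technical Overview

Over a large field, we view vectors as polynomials of degree less than $n$. Each form evaluates its two arguments on a block of $r$ points in geometric progression, and applies a nondegenerate symplectic form to the results. If this form vanishes on $U\times W$, then one of $U,W$ loses half of its dimension on that block. Such a loss produces $r^2/4$ zeros of the folded Wronskian, which has fewer than $rn$ zeros in all. Hence $O(n/r)$ blocks suffice.

Now let the field be $\mathbb F_2$, and let $L$ be an extension of degree $\ell\approx\log n$. A form with values in $L$ costs $\ell$ forms over $\mathbb F_2$. There are two obvious ways to use the large-field construction, and each loses a factor of $\ell$.

- We can include $\mathbb F_2^n$ in $L^n$. This preserves the dimension of every subspace, but we then pay for $n/r$ forms over $L$.
- We can identify $\mathbb F_2^n$ with $L^{n/\ell}$. This shortens the vectors, but the $L$-span of an $r$-dimensional subspace may now have dimension only $r/\ell$.

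We construct a single $\mathbb F_2$-linear *packing map* with the advantages of both. For the values of $r$ we need, it sends $\mathbb F_2^n$ to $L^{O(n/\ell)}$, and the image of every $r$-dimensional subspace has an $L$-span of dimension at least $r/2$.

The packing map evaluates a polynomial on one progression $\beta,\beta\gamma,\beta\gamma^2,\dots$ with $\beta\in L$. If the rank drops on this progression, then it drops equally on all $\ell$ Galois conjugates, and this supplies the missing factor of $\ell$ in the count of zeros. The difficulty is that conjugation must fix $\gamma$, while $\gamma$ must have large order. No element of $\mathbb F_2$ will do.

We therefore take $\gamma$, and the coefficients of our polynomials, from a second extension $K$ whose degree is coprime to $\ell$. The Wronskian argument then works, but only for $K$-subspaces. To reach all $\mathbb F_2$-subspaces, we define a potential that measures how much dimension a subspace retains. The potential is submodular, so it has a unique largest minimizer. By uniqueness, this minimizer is stable under multiplication by $K$. Thus the worst $\mathbb F_2$-subspace is a $K$-subspace, and that case has already been handled.

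In characteristic zero, we replace each block by a Taylor expansion and weight successive pairs of coefficients by increasing powers of a prime. After reduction modulo this prime, isotropy forces a rank loss on every prefix of the expansion. Each form then accounts for $\binom r2$ zeros of the Wronskian, which is exactly the number of conditions that it imposes.

## 3 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $F[X]_{<n}$ for the space of polynomials of degree less than $n$ over a field $F$. A bilinear form $B$ is *alternating* if $B(u,u)=0$ for all $u$. The standard symplectic form on $F^{2h}$ is
$$\omega(x,y)=\sum_{j=0}^{h-1}(x_{2j}y_{2j+1}-x_{2j+1}y_{2j}).$$
It is nondegenerate, so $\omega(U,W)=0$ implies $\dim U+\dim W\le 2h$. When stating running times, we assume that the base field $\mathbb F_q$ is given together with its arithmetic.

### 3.1 Rank Dispersers

**Definition 3.1** (Rank Disperser). Alternating forms $B_1,\dots,B_k$ on $F^n$ are an *$r$-disperser of size $k$* if, for all subspaces $U,W\subseteq F^n$ of dimension at least $r$, there are $i\in[k]$, $u\in U$, and $w\in W$ with $B_i(u,w)\ne0$.

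It suffices to check subspaces of dimension exactly $r$. The restriction of an $r$-disperser to a subspace is again an $r$-disperser, and every isotropic subspace of an $r$-disperser has dimension less than $r$.

**Observation 3.2.** *Any $k$ alternating forms on $F^n$ have an isotropic subspace of dimension at least $n/(k+1)$.*

*Proof.* Let $U$ be a maximal isotropic subspace. The vectors orthogonal to $U$ under all $k$ forms make up a subspace of dimension at least $n-k\dim U$. By maximality, this subspace is $U$. ∎

### 3.2 Folded Wronskians

For a subspace $U\subseteq K[X]_{<N}$ with basis $f_1,\dots,f_r$, an element $\gamma\in K$, and an element $\alpha$ of an extension of $K$, define
$$\rho_s(U,\alpha):=\operatorname{rank}\big(f_a(\alpha\gamma^j)\big)_{a\in[r],\ 0\le j<s}.$$

The next lemma is the multiplicity argument of Guruswami and Kopparty [GK16]. We also count the shifts that overlap a block only partially.

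**Lemma 3.3.** *Let $\gamma\in K^*$ have order at least $N$, and let $U\subseteq K[X]_{<N}$ have dimension $r\ge1$. Let $\alpha_1,\dots,\alpha_k$ be nonzero elements of an extension of $K$. Suppose that the points $\alpha_i\gamma^t$, for $i\in[k]$ and $-r<t<s$, are pairwise distinct. Then $\rho_i:=\rho_s(U,\alpha_i)$ satisfies*
$$\sum_{i=1}^k(r-\rho_i)(s-\rho_i)\le r(N-r).$$

*Proof.* Let $A(X)=(f_a(\gamma^jX))_{a\in[r],\,0\le j<r}$ and $D(X)=\det A(X)$. A change of basis of $U$ multiplies $D$ by a nonzero constant.

Choose a monic basis with distinct degrees $d_1,\dots,d_r$. The coefficient of $X^{d_1+\dots+d_r}$ in $D$ is the Vandermonde determinant of the distinct elements $\gamma^{d_a}$. Hence $D\neq0$ and $\deg D\le rN-\binom{r+1}2$. A basis with distinct orders of vanishing at $0$ shows that $X^{\binom r2}$ divides $D$. So $D$ has at most $r(N-r)$ nonzero roots, counted with multiplicity.

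The multiplicity of $D$ at a point $x$ is at least the corank of $A(x)$. Indeed, after constant row operations, that many rows vanish at $x$ and are divisible by $X-x$.

Fix $i$ and $t$ with $-r<t<s$. The matrix $A(\alpha_i\gamma^t)$ shares
$$c_t=\min(r,\ s,\ r+t,\ s-t)$$
columns with the matrix defining $\rho_i$. Its corank is therefore at least $\max(c_t-\rho_i,0)$. Put $r'=r-\rho_i$ and $s'=s-\rho_i$. Then $\max(c_t-\rho_i,0)$ is the number of pairs $(a,b)$ with $0\le a<r'$, $0\le b<s'$, and $b-a=t$. Summing over $t$ gives $r's'$, and summing over $i$ proves the lemma. ∎

## 4 Warm Up: Construction over Large Fields

**Theorem 4.1.** *Let $r$ be even with $2\le r\le n$, and let $F$ contain an element $\gamma$ of multiplicative order at least $8n$. Then $F^n$ has an $r$-disperser of size $k=\lfloor 4n/r\rfloor-3$. If $F=\mathbb F_q$ with $q>8n$, it can be constructed in deterministic time $\mathrm{poly}(n,\log q)$.*

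*Proof.* Identify $F^n$ with $F[X]_{<n}$. For $i\in[k]$, put $\alpha_i=\gamma^{2ri}$ and define
$$P_i(f)=\big(f(\alpha_i\gamma^j)\big)_{0\le j<r},\qquad B_i(f,g)=\omega\big(P_i(f),P_i(g)\big).$$
The integers $2ri+t$ with $i\in[k]$ and $|t|<r$ are distinct, and any two differ by less than $2rk\le8n$. Lemma 3.3 therefore applies with $s=r$.

Suppose that every $B_i$ vanishes on $U\times W$, where $\dim U=\dim W=r$. Put $x_i=r-\dim P_i(U)$ and $y_i=r-\dim P_i(W)$. Since $\omega$ is nondegenerate, $x_i+y_i\ge r$, and so $x_i^2+y_i^2\ge r^2/2$. Applying Lemma 3.3 to $U$ and to $W$ gives
$$\frac{kr^2}2\le\sum_{i=1}^k(x_i^2+y_i^2)\le2r(n-r).$$
This says that $k\le4n/r-4$, which contradicts the choice of $k$.

It remains to find $\gamma$ when $q>8n$. Fewer than $64n^2$ elements have order less than $8n$, and a primitive element has order $q-1\ge8n$. So any $\min(q-1,64n^2)$ distinct nonzero elements include a suitable $\gamma$. We test each one by computing its first $8n$ powers. ∎

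Applying Theorem 4.1 over an extension field and splitting each form into coordinates gives size $O((n/r)\log n)$ over every finite field. This would lead to groups with exponent $a=O(\sqrt{n\log n})$. The next section removes the logarithm.

## 5 Construction over Every Finite Field

### 5.1 Extremal Subspaces

A real function $\Phi$ on the subspaces of a vector space is *submodular* if
$$\Phi(U+U')+\Phi(U\cap U')\le\Phi(U)+\Phi(U')\quad\text{for all }U,U'.$$

We analyze such a function through a subspace at which it is extremal, a technique used for local properties of codes in [LMS25, JS25]. The uniqueness argument below is the standard one behind Harder–Narasimhan filtrations [HN75].

**Lemma 5.1.** *Let $F\subseteq K$ be finite fields, and let $V$ be a finite-dimensional $K$-vector space. Let $\Phi$ be a submodular function on the $F$-subspaces of $V$ with $\Phi(cU)=\Phi(U)$ for all $c\in K^*$. Then the minimum of $\Phi$ is attained at a $K$-subspace.*

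*Proof.* Let $\mu$ be the minimum, and let $U$ be a minimizer of largest dimension. For $c\in K^*$, submodularity gives
$$\Phi(U+cU)\le\Phi(U)+\Phi(cU)-\Phi(U\cap cU)\le\mu.$$
So $U+cU$ is also a minimizer. By the choice of $U$, we have $cU\subseteq U$. ∎

### 5.2 The Packing Map

Fix $F=\mathbb F_q$ and integers $4\le r\le n$. Let $\ell$ be the least positive integer with $q^\ell>40\ell n$, and note that $\ell=O(\log n)$. Set
$$e=\ell+1,\qquad N=\lceil n/e\rceil,\qquad s=r+\lceil 2N/\ell\rceil,\qquad m=es.$$
Since $eN\le n+\ell$ and $r\ge4$,
$$m\le\frac{2n}\ell+2+(\ell+1)(r+1)\le\frac{2n}{\ell}+3\ell r\le5\ell n. \tag{2}$$

We use the three fields
$$L=\mathbb F_{q^\ell},\qquad K=\mathbb F_{q^e},\qquad M=\mathbb F_{q^{e\ell}}.$$
Because $e$ and $\ell$ are coprime, $K\cap L=F$ and $M\cong K\otimes_FL$. Let $\beta$ generate $L^*$, and let $\gamma$ generate $K^*$.

**Definition 5.2** (Packing Map). Define the $K$-linear map
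$$E:K[X]_{<N}\to M^s,\qquad E(f)=\big(f(\beta),f(\beta\gamma),\dots,f(\beta\gamma^{s-1})\big).$$

The domain of $E$ has dimension $eN\ge n$ over $F$, and its codomain has dimension $m$ over $L$.

**Proposition 5.3.** *Every $F$-subspace $U\subseteq K[X]_{<N}$ with $\dim_FU\le r$ satisfies*
$$\dim_L\operatorname{span}_LE(U)\ge\tfrac12\dim_FU.$$

*Proof.* Let $V$ be the $K$-span of $U$, so that $\dim_KV\le r$. For an $F$-subspace $W\subseteq V$, define the potential
$$\Phi(W)=\dim_L\operatorname{span}_LE(W)-\tfrac12\dim_FW.$$
It suffices to show that $\Phi$ is nonnegative.

*Reduction to $K$-subspaces.* The $L$-span of $E(W+W')$ is the sum of the $L$-spans of $E(W)$ and $E(W')$. The $L$-span of $E(W\cap W')$ is contained in their intersection. Hence $\Phi$ is submodular.

For $c\in K^*$ we have $E(cW)=cE(W)$, and multiplication by $c$ is an $L$-linear automorphism of $M^s$. Hence $\Phi(cW)=\Phi(W)$. By Lemma 5.1, we only need to prove that $\Phi(W)\ge0$ for nonzero $K$-subspaces $W\subseteq V$.

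Fix such a $W$, and put $d=\dim_KW\le r$ and $\rho=\rho_s(W,\beta)$. The $L$-span of $E(W)$ is closed under multiplication by both $K$ and $L$. It therefore equals the $M$-span of $E(W)$, which has dimension $\rho$ over $M$. Since $[M:L]=[K:F]=e$,
$$\Phi(W)=e(\rho-d/2). \tag{3}$$

*Conjugate blocks.* Restriction to $L$ is an isomorphism from $\mathrm{Gal}(M/K)$ to $\mathrm{Gal}(L/F)$. The conjugates of $\beta$ over $K$ are therefore $\beta_i=\beta^{q^i}$ for $0\le i<\ell$. An automorphism of $M/K$ fixes $\gamma$ and the coefficients of every polynomial in $W$, and it preserves the rank of a matrix. Thus
$$\rho_s(W,\beta_i)=\rho\qquad\text{for all }0\le i<\ell.$$

We claim that the points $\beta_i\gamma^t$ with $0\le i<\ell$ and $-d<t<s$ are distinct. For a fixed $i$, this holds because $\gamma$ has order $q^e-1>40n$, while $d+s\le4n$.

Suppose that two points with indices $i<i'$ coincide. Then $\beta_{i'}/\beta_i\in K\cap L=F$. With $j=i'-i$, this gives
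$$\beta^{(q^j-1)(q-1)}=1.$$
But $0<(q^j-1)(q-1)<q^\ell-1$ for $0<j<\ell$, and $\beta$ has order $q^\ell-1$. This contradiction proves the claim.

*Counting zeros.* The order of $\gamma$ is also at least $N$, so Lemma 3.3 gives
$$\ell\,(d-\rho)(s-\rho)\le dN.$$
Since $s-\rho\ge s-r\ge2N/\ell$, we obtain $d-\rho\le d/2$. By (3), $\Phi(W)\ge0$. ∎

For a large base field, the use of conjugate evaluation points appears in [GK16]; see also [GRX21]. Proposition 5.3 is a statement about *evasive subspaces*, in the sense of [GWX16, BCMT21]. What matters here is that it places no condition on $q$ and allows $r$ to be much larger than $\ell$.

### 5.3 Main Result

**Theorem 5.4.** *Let $q$ be a prime power, let $r\le n$ be a positive multiple of $4$, and let $\ell=O(\log n)$ be as above. Then $\mathbb F_q^n$ has an $r$-disperser of size*
$$k\le\frac{16n}r+24\ell^2,$$
*which can be constructed in deterministic time $\mathrm{poly}(n,\log q)$.*

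*Proof.* If $q>8n$, we use Theorem 4.1. Assume that $q\le8n$.

Identify $F^n$ with an $F$-subspace of $K[X]_{<N}$, and identify $M^s$ with $L^m$ as an $L$-vector space. By (2), $|L|>8m$. Also, $r/2$ is even and at most $m$. Theorem 4.1 therefore gives an $(r/2)$-disperser $B'_1,\dots,B'_{k'}$ on $L^m$ with $k'\le8m/r$.

Let $\lambda_1,\dots,\lambda_\ell:L\to F$ be the coordinate maps of a basis of $L$ over $F$. For $i\in[k']$ and $j\in[\ell]$, define
$$B_{i,j}(u,w)=\lambda_j\big(B'_i(E(u),E(w))\big).$$
These are alternating $F$-bilinear forms on $F^n$. By (2), their number is
$$\ell k'\le\frac{8\ell}r\left(\frac{2n}\ell+3\ell r\right)=\frac{16n}r+24\ell^2.$$

Suppose that they all vanish on $U\times W$, where $\dim_FU=\dim_FW=r$. Then every $B'_i$ vanishes on $E(U)\times E(W)$. Being $L$-bilinear, it also vanishes on $\operatorname{span}_LE(U)\times\operatorname{span}_LE(W)$. By Proposition 5.3, both spans have dimension at least $r/2$. This contradicts the choice of $B'_1,\dots,B'_{k'}$.

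Finally, the minimality of $\ell$ gives $|L|\le|K|\le40q^2\ell n=\mathrm{poly}(n)$. We can therefore find $K$, $L$, $\beta$, and $\gamma$ by exhaustive search. We represent $M$ as $K\otimes_FL$, which requires no search in $M$. The remaining steps are polynomial evaluation and linear algebra. ∎

## 6 Exact Construction in Characteristic Zero

Fix $n,k\ge1$, and let $\tau$ be the least prime greater than $\max(n,k)$. For a polynomial $f$ of degree less than $n$ and for $i\in[k]$, write $f=\sum_{j\ge0}f_{i,j}(X-i)^j$. Define
$$B_i(f,g)=\sum_{j\ge0}\tau^j\,\big(f_{i,2j}\,g_{i,2j+1}-f_{i,2j+1}\,g_{i,2j}\big). \tag{4}$$
In the monomial basis, these forms are given by integer matrices that can be computed in time $\mathrm{poly}(n,k)$.

**Theorem 6.1.** *Over any field $F$ of characteristic zero, every isotropic subspace of the forms (4) has dimension at most $(2n+k)/(k+2)$. The same holds over all fields of characteristic $p$, for every prime $p$ outside a finite set depending on $n$ and $k$.*

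The proof reduces the subspace modulo $\tau$ and then counts zeros of the ordinary Wronskian. This count is the classical Plücker bound, used in a similar way by Eisenbud and Harris [EH83].

*Proof.* Extend the $\tau$-adic valuation of $\mathbb Q$ to $F$, which is possible for any field extension. Let $\mathcal O$ be the valuation ring and $\kappa$ its residue field, which has characteristic $\tau$.

Every subspace of $F^d$ has a basis in $\mathcal O^d$ whose reductions are linearly independent over $\kappa$. To obtain one, take any basis matrix, choose a maximal minor of least valuation, and multiply by the inverse of the corresponding submatrix. The result contains an identity matrix, and its entries lie in $\mathcal O$ by Cramer's rule.

Let $U\subseteq F[X]_{<n}$ be isotropic of dimension $r\ge1$. Let $\Lambda$ be the $\mathcal O$-span of such a basis of $U$. Its reduction $\overline U\subseteq\kappa[X]_{<n}$ has dimension $r$.

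**Claim 6.2.** *For every $i\in[k]$ and $h\ge1$, the map $T(f)=(f_{i,0},\dots,f_{i,2h-1})$ has rank at most $h$ on $\overline U$.*

We first finish the proof using the claim. Let $D\in\kappa[X]$ be the ordinary Wronskian of a basis of $\overline U$. Up to a nonzero constant, it does not depend on the basis.

Take a monic basis with distinct degrees $d_1,\dots,d_r<n<\tau$. Then $D$ has degree at most $\sum_a d_a-\binom r2\le r(n-r)$. Its coefficient in degree $\sum_a d_a-\binom r2$ is the Vandermonde determinant of $d_1,\dots,d_r$, which is nonzero in $\kappa$. So $D\neq0$.

Now fix $i$, and take a basis with orders of vanishing $a_0<\dots<a_{r-1}$ at $i$. If $a_h<2h$ for some $h$, then the first $h+1$ basis elements contradict Claim 6.2. Hence $a_h\ge2h$ for every $h$, and $D$ vanishes at $i$ to order at least $\sum_h(a_h-h)\ge\binom r2$. The points $1,\dots,k$ are distinct in $\kappa$, so
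$$k\binom r2\le r(n-r).$$
This rearranges to $r\le(2n+k)/(k+2)$.

For fixed $n$ and $k$, the assertion just proved is a first-order sentence in the language of fields. It holds in every field of characteristic zero. By compactness, it holds in every field of sufficiently large characteristic. ∎

*Proof of Claim 6.2.* Suppose that $g_1,\dots,g_{h+1}\in\Lambda$ are such that the vectors $T(g_a)$ have independent reductions. Let $S$ be the diagonal map on $F^{2h}$ that fixes the odd coordinates and multiplies coordinate $2j$ by $\tau^{j-h+1}$, for $0\le j<h$. Note that $S^{-1}$ has integer entries.

Let $f,g\in\Lambda$. After multiplying (4) by $\tau^{1-h}$, the terms with $j<h$ sum to $\omega(STf,STg)$, and the terms with $j\ge h$ lie in $\tau\mathcal O$. Since $B_i(f,g)=0$,
$$\omega(STf,STg)\in\tau\mathcal O\qquad\text{for all }f,g\in\Lambda. \tag{5}$$

The $F$-span of the vectors $STg_a$ has dimension $h+1$. Choose a basis $v_1,\dots,v_{h+1}\in\mathcal O^{2h}$ of it with independent reductions, and write $v_b=\sum_ac_{ba}STg_a$. Then
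$$\sum_ac_{ba}Tg_a=S^{-1}v_b\in\mathcal O^{2h}.$$
The matrix with rows $Tg_a$ has entries in $\mathcal O$ and a maximal minor that is a unit. Hence every $c_{ba}$ lies in $\mathcal O$, and $v_b\in ST(\Lambda)$.

By (5), the reductions of $v_1,\dots,v_{h+1}$ span an $(h+1)$-dimensional subspace of $\kappa^{2h}$ on which $\omega$ vanishes. This is impossible. ∎

## 7 Consequences

### 7.1 Groups

We use the standard passage from alternating forms to groups of class two.

**Lemma 7.1.** *Let $B_1,\dots,B_k$ be alternating forms on $\mathbb F_p^N$ whose isotropic subspaces have dimension at most $d$. From them one can compute, in polynomial time, the multiplication rule of a group of order $p^{N+k}$ whose abelian subgroups have order at most $p^{d+k}$. The group has nilpotency class at most two.*

*Proof.* Let $C_i$ be the bilinear form given by the strictly upper triangular part of the matrix of $B_i$, so that $B_i(u,v)=C_i(u,v)-C_i(v,u)$. Put $C=(C_1,\dots,C_k)$, and define a product on $G=\mathbb F_p^N\times\mathbb F_p^k$ by
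$$(u,y)(v,z)=\big(u+v,\ y+z+C(u,v)\big).$$
Bilinearity of $C$ makes $G$ a group. The projection onto $\mathbb F_p^N$ is a homomorphism whose kernel is central and has order $p^k$.

Two elements $(u,y)$ and $(v,z)$ commute exactly when $B_i(u,v)=0$ for every $i$. So the image of an abelian subgroup is an isotropic subspace, and the subgroup has order at most $p^{d+k}$. ∎

**Corollary 7.2** (Explicit Groups with Small Abelian Subgroups). *For every prime $p$ and every $n\ge2$, one can construct in deterministic time $\mathrm{poly}(n,\log p)$ a group of order $p^n$ and class at most two whose abelian subgroups have order at most $p^a$, where we may take*

1. *$a=8\sqrt n+O(\log^2n)$, for every $p$, with an absolute implied constant;*
2. *$a=4\sqrt n$, if $p>8n$;*
3. *$a=\sqrt{8n}$, for all $p$ outside a finite set depending on $n$.*

*Proof.* If the claimed value of $a$ is at least $n$, the elementary abelian group suffices. We may therefore assume that it is less than $n$. The parameters chosen below then satisfy $r\le n$ and $1\le k<n$.

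For part 1, apply Theorem 5.4 with $r=4\lceil\sqrt n\rceil$, which gives $k\le4\sqrt n+24\ell^2$ forms. Restrict them to a subspace of dimension $n-k$, and apply Lemma 7.1 with $d=r-1$.

For part 2, do the same using Theorem 4.1 with $r=2\lceil\sqrt n\rceil$. Here $k\le2\sqrt n-3$, so $r-1+k\le4\sqrt n$.

For part 3, let $k=\lceil\sqrt{2n+2}\rceil-2$, and apply Theorem 6.1 in dimension $n-k$. The exponent given by Lemma 7.1 is at most
$$k+\frac{2n-k}{k+2}=(k+2)+\frac{2n+2}{k+2}-3\le2\sqrt{2n+2}-2\le\sqrt{8n}.\qquad∎$$

### 7.2 Lie Algebras

**Corollary 7.3** (Explicit Lie Algebras). *For every $n\ge2$, there is an explicit $n$-dimensional Lie algebra of class at most two whose abelian subalgebras have dimension at most*

- *$8\sqrt n+O(\log^2n)$, over any finite field;*
- *$\sqrt{8n}$, over any field of characteristic zero, with integer structure constants.*

*Proof.* Take the forms from parts 1 and 3 of the preceding proof, over the given field $F$. Define a bracket on $F^{n-k}\oplus F^k$ by
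$$[(u,y),(v,z)]=\big(0,\ (B_i(u,v))_{i\in[k]}\big).$$
All double brackets vanish, so the Jacobi identity holds. An abelian subalgebra projects onto an isotropic subspace of $F^{n-k}$, with a kernel of dimension at most $k$. The bounds follow as before. ∎
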